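\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\SL}{SL}
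\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}

\title[Prescribing fixed point counts]{Prescribing the fixed point counts of monodromy around the wobbly divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A loop of very stable $\SL(2,\C)$-bundles on a closed Riemann surface $C$ acts by monodromy on the multi-vortex moduli spaces. The signed fixed point counts of these maps form a function on the spin$^c$ structures of $S^1\times C$, which is expected to count multi-monopoles. For every $C$ of genus at least four, we determine exactly which functions occur. The only constraints are conjugation symmetry, one parity condition, and explicit restrictions at and beyond the two extreme degrees. Subject to these, a single loop realises any finitely supported choice of counts, in all degrees at once. The proof uses Picard--Lefschetz theory over the group ring of $H_1(C;\Z)$.
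\end{abstract}

\maketitle

\section{Introduction}

This article classifies the fixed point counts that model wall-crossing for the two-spinor Seiberg--Witten equations on $S^1\times C$. We first recall how these counts arise and what Wilson \cite{W2} proved about them, and then state the classification.

\subsection{Multi-monopoles and multi-vortices}

The Seiberg--Witten equations with two spinors on a closed 3-manifold can have non-compact moduli spaces \cite{HW}. As a result, the signed number of their solutions, called multi-monopoles, depends on a chamber in the space of parameters. Let $C$ be a closed Riemann surface of genus $g\geq2$, with canonical bundle $K$. For product parameters on $S^1\times C$, Doan \cite{Doan} reduced the equations to the multi-vortex equations on $C$. These depend on an integer $d$ and a holomorphic $\SL(2,\C)$-bundle $E$.

Suppose that $E$ is \emph{very stable}, meaning that it has no non-zero nilpotent Higgs field. Then the multi-vortex moduli space is
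\[
\N^d_C(E)=\{(L,\alpha):\deg L=d,\ 0\neq\alpha\in H^0(L\otimes E)\}/\sim,
\]
and it is either empty or a projective manifold of dimension
\[
m=2d+1-g.
\]
Its Euler characteristic is $(-1)^m2^g\binom{2g-2}{m}$ \cite{Thakar}. The semi-stable bundles that are not very stable form the wobbly divisor, which Pal and Pauly decomposed as $\W_{\lceil g/2\rceil}\cup\dots\cup\W_g$ \cite{PP}.

\subsection{Counting fixed points of the monodromy}

A loop $E_t$ of very stable bundles makes the spaces $\N^d_C(E_t)$ into a fibre bundle over the circle, with a monodromy map $\Upsilon$. A fixed point of $\Upsilon$ traces out a loop in the Jacobian $J^d_C$, and so has a class $\gamma$ in
\[
H:=\pi_1(J_C^d)\simeq H_1(C;\Z)\simeq H^1(C;\Z).
\]
Let $\#\Fix_{(d,\gamma)}(\Upsilon)$ be the sum of the indices of the fixed points of class $\gamma$. The pairs $(d,\gamma)$ label the spin$^c$ structures on $S^1\times C$. For a generic loop and a metric with small fibres, Wilson showed that these fixed points inject into the corresponding set of multi-monopoles \cite{W1}. He conjectures that the signed counts agree \cite[Conjecture 2]{W2}.

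Loops of very stable bundles are admissible, in the sense of \cite{W2}, in every degree. A loop that is admissible in one degree can be perturbed to a loop of very stable bundles without changing its counts in that degree. So nothing is lost by considering only these loops.

Our starting point is \cite[Theorem 1.4]{W2}. It shows that the counts vanish for $m<0$ and $m>2g-2$, and that for $m=0$ the monodromy group is the symmetric group $S_{2^g}$. For $d=g-1$ it computes the Lefschetz number of a small loop around $\W_g$, which differs from that of a constant loop by $2$ when $g$ is odd and by $0$ when $g$ is even. It leaves open which Lefschetz numbers occur for $0<m<2g-2$, and how they are distributed among the spin$^c$ structures. For fibres of genus one, non-negative counts were prescribed by means of braids in \cite{W1}.

\subsection{The classification}

Write $H$ multiplicatively. Let $\Lambda=\Z[H]$, with the involution $\ol\gamma=\gamma^{-1}$, and collect the counts of a loop into the Laurent polynomials
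\[
F_d=\sum_{\gamma\in H}\#\Fix_{(d,\gamma)}(\Upsilon)\,\gamma\in\Lambda .
\]

\begin{theorem}\label{main}
Let $C$ be any smooth projective curve of genus $g\geq4$. A family $(F_d)_{d\in\Z}$ of elements of $\Lambda$ comes from a loop of very stable $\SL(2,\C)$-bundles on $C$ if and only if the following conditions hold:
\begin{enumerate}
\item $F_d=0$ unless $(g-1)/2\leq d\leq3(g-1)/2$.
\item $F_{2g-2-d}=\ol{F_d}$ for all $d$.
\item The constant term of $F_{g-1}$ is even.
\item If $g=2d+1$, then $F_d=\gamma_1+\dots+\gamma_s$ for some $\gamma_i\in H$, where either $0\leq s\leq2^g-2$, or $s=2^g$ and $\gamma_1\cdots\gamma_s=1$.
\end{enumerate}
These conditions are necessary for every $g\geq2$.
\end{theorem}

In the range $0<m<2g-2$, then, the counts in non-conjugate spin$^c$ structures are independent of one another. Each can be any integer, except that the count in the self-conjugate structure $(g-1,1)$ is even. Summing over $\gamma$ gives the following.

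\begin{cor}
Let $g\geq4$ and $0<m<2g-2$. The set of Lefschetz numbers of admissible loops is $\Z$ if $d\neq g-1$, and $2\Z$ if $d=g-1$.
\end{cor}

For $m=0$ the set is $\{0,\dots,2^g\}\setminus\{2^g-1\}$. The value $2^g-1$ should be excluded from \cite[Theorem 1.4(2)]{W2}, since a permutation cannot move exactly one point.

By the injection of \cite{W1}, the absolute values of the counts in Theorem \ref{main} are lower bounds for the numbers of multi-monopoles. If Wilson's conjecture holds, the theorem lists all the counting functions of the chambers defined by these loops. We make no use of that conjecture.

For $g=2$ and $g=3$ our results are incomplete. We determine the possible $F_d$ for $d\neq g-1$, but we do not know whether conditions (1)--(4) are sufficient. In the remaining degree we prove the following, which gives a change in the counts for the genus two case left open in \cite{W2}.

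\begin{prop}\label{lowgenus}
For every $g\geq2$ and every $\gamma\in H$, the count $\#\Fix_{(g-1,\gamma)}(\Upsilon)$ is unbounded as the loop varies.
\end{prop}

In Section \ref{hyperplane}, we express $F_d$ as a trace on the twisted homology of a hyperplane section of a fixed projective manifold. This is a concrete form of the Radon transform used by Drinfeld and Laumon to construct automorphic sheaves \cite{Drinfeld,Laumon}. In Section \ref{degenerations}, we degenerate $C$ so that vanishing cycles can be computed by the Thom--Sebastiani theorem.

Section \ref{monodromy} produces Eichler transformations with arbitrary coefficients in $H$. The idea of obtaining these transformations from pairs of vanishing cycles comes from the theory of vanishing lattices over $\Z$, due to Janssen and Ebeling \cite{Janssen,Ebeling}. We also prove a transitivity statement, which lets us adjust $F_d$ after the lower degrees have been fixed. Section \ref{counts} prescribes the $F_d$ one degree at a time.

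\section{Wobbly bundles and hyperplane sections}\label{hyperplane}

In this section we identify the wobbly divisor with the discriminant of a family of hyperplane sections. We deduce that the monodromy group does not depend on the curve, and that the conditions of Theorem \ref{main} are necessary.

\subsection{Extensions and pairs of divisors}

Fix a line bundle $A$ of very negative degree, and put $B=K\otimes A^{-2}$ and $n=\deg B$. We always take $n$ large compared with $g$ and with the finitely many degrees $d$ under discussion. To each $d$ we associate
\[
k=d+1-g+n/2,\qquad\text{so that}\qquad n-2k=g-1-m.
\]
By Serre duality, a point $\ell$ of $\P:=\P H^0(B)^*$ determines an extension $0\to A\to E_\ell\to A^{-1}\to0$. For an effective divisor $G$, let $\la G\ra\subset H^0(B)^*$ be the annihilator of $H^0(B(-G))$. If $G$ is reduced, this is spanned by the evaluations $\ev_p$ at its points. The subsheaf $A^{-1}(-G)$ of $A^{-1}$ lifts to $E_\ell$ exactly when $\ell\in\la G\ra$ \cite{LN}. Hence
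\[
\N_C^d(E_\ell)=\{G\in C^{(k)}:\ell\in\la G\ra\}.
\]
A bundle has a non-zero nilpotent Higgs field exactly when it has a line subsheaf $M$ with $h^0(K\otimes M^2)>0$. So $E_\ell$ is very stable if and only if $\ell$ lies outside $\D=\bigcup_{j\leq n/2}\D_j$, where
\[
\D_j=\{\ell:\ell\in\la G\ra\text{ for some effective }G,D\text{ with }\deg G=j,\ 2G+D\in|B|\}.
\]
Here $\D_k$ plays the role of $\W_{d+1}$.

Every loop of very stable bundles comes from a loop in $\P\setminus\D$. Indeed, such bundles are semi-stable, so the spaces $H^0(E_t\otimes A^{-1})$ form a vector bundle over the circle. The nowhere vanishing sections form a non-empty Zariski open subset of each fibre, and so one can be chosen continuously in $t$.

Now consider
\[
X_k=\{(D_1,D_2)\in C^{(k)}\times C^{(n-k)}:D_1+D_2\in|B|\}.
\]
The class of $D_1$ makes $X_k$ a bundle over the Jacobian, whose fibres are products of two projective spaces. The sum map $X_k\to|B|$ is finite. Let $Y_k(\ell)\subset X_k$ be the preimage of the hyperplane $\ell=0$.

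\begin{lemma}\label{singular}
A point $(D_1,D_2)\in X_k$ is a singular point of $Y_k(\ell)$ if and only if $\ell\in\la\gcd(D_1,D_2)\ra$. In particular, $Y_k(\ell)$ is smooth unless $\ell\in\D_j$ for some $j\leq\min\{k,n-k\}$.
\end{lemma}

\begin{proof}
Addition of divisors is locally the multiplication of monic polynomials. The image of its derivative consists of the multiples of their greatest common divisor. So the image of the derivative of $X_k\to|B|$ is the tangent space of $\P H^0(B(-\gcd(D_1,D_2)))$.
\end{proof}

Let $\KK$ be the fraction field of $\Lambda$. A space mapping to the Jacobian has an $H$-cover, and hence homology with twisted coefficients in $\KK$. A loop in $\P\setminus\D$ acts canonically on the twisted homology of $Y_k(\ell)$ and of $\N^d_C(E_\ell)$, because these move inside the fixed spaces $X_k$ and $C^{(k)}$. We denote all these actions by $\Upsilon$, and put $\e=(-1)^m=(-1)^{g-1}$.

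\begin{lemma}\label{trace}
For $\ell\notin\D$, the twisted homology of $Y_k(\ell)$ is concentrated in the middle degree. If $V_k$ denotes this group, then $F_d=\e\tr(\Upsilon|V_k)$.
\end{lemma}

\begin{proof}
The Jacobian has no twisted homology, so neither do $X_k$ and $C^{(k)}$. The twisted homology groups of $Y_k$ and $\N^d_C$ are therefore the Borel--Moore homology groups of their complements, shifted by one. The complement $X_k\setminus Y_k$ is affine, so $Y_k$ has no twisted homology below the middle degree. By Poincar\'e duality it has none above.

The fibre of $X_k\to C^{(k)}$ over $G$ is $\P H^0(B(-G))$, and $\ell$ vanishes identically on it exactly when $G\in\N^d_C$. Thus $X_k\setminus Y_k$ is a bundle of affine spaces over $C^{(k)}\setminus\N^d_C$. So $Y_k$ and $\N^d_C$ have the same twisted homology up to an even shift, compatibly with monodromy. Finally, the Reidemeister trace formula \cite{Geoghegan} says that $F_d$ is the alternating sum of the traces of $\Upsilon$ on the cellular chains of the $H$-cover of $\N_C^d$. Over the field $\KK$, this sum can be computed on homology.
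\end{proof}

The equivariant intersection form on $V_k$ is linear in the first variable and satisfies $\la y,x\ra=\e\ol{\la x,y\ra}$. We choose its sign so that the Dehn twist in a vanishing sphere of class $\delta$ acts by
\begin{equation}\label{PL}
T_\delta(x)=x-\la x,\delta\ra\delta,\qquad\la\delta,\delta\ra=1+\e.
\end{equation}
The class $\delta$ is defined up to a \emph{unit}, by which we mean an element of $\pm H$.

\subsection{The discriminant}

Suppose that $2G+D\in|B|$, where $G=p_1+\dots+p_j$ and $G+D$ is reduced. A nearby divisor has two points close to $p_i$. Let $u_i$ be their difference in a local coordinate. Then $u_i^2$ is a function on $|B|$ whose differential is a non-zero multiple of $\ev_{p_i}$. Since $H^1(B(-G))=0$, these functions extend to local coordinates $(y,u_1^2,\dots,u_j^2)$ on $|B|$. If $D=D'+D''$, then $(y,u_1,\dots,u_j)$ are coordinates on $X_k$ near $(G+D',G+D'')$. After rescaling the $u_i$, the quadratic part of $\ell=\sum c_i\ev_{p_i}$ at this point is
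\begin{equation}\label{hessian}
Q(y)+c_1u_1^2+\dots+c_ju_j^2,
\end{equation}
where $Q$ is the quadratic part of $\ell$ on the stratum $\{u=0\}$.

Let $Z_j$ be the variety of triples $(G,D,\ell)$ appearing in the definition of $\D_j$. The next lemma holds for large $n$ of either parity. It is a counterpart of Nollau's uniqueness theorem \cite[Theorem B]{Nollau} and of \cite[Theorem 1.5]{W2}.

\begin{lemma}\label{discriminant}
The variety $Z_j$ has dimension $\dim\P-1$, and varies in a smooth proper family with $(C,B)$. Each hypersurface contained in $\D$ and irreducible is the image of exactly one component of exactly one $Z_j$, which maps to it birationally. If $(G,D,\ell)$ is general in this component, the singular points of $Y_k(\ell)$ are the points $(G+D',G+D'')\in X_k$ with $D'+D''=D$, and all of them are nodes.
\end{lemma}

\begin{proof}
One of $j$ and $n-2j$ is large. So the pairs $(G,D)$ form a projective bundle, either over an \'etale cover of $C^{(n-2j)}$ or over $C^{(j)}$, of total dimension $n-j-g$. The variety $Z_j$ is a $\P^{j-1}$-bundle over this, which proves the first claim.

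On each component, $G+D$ is generically reduced. The divisors $2G+D$ then sweep out a subvariety of $|B|$ with tangent space $\P H^0(B(-G))$. So the components of the $Z_j$ are birational to the conormal varieties of distinct subvarieties of $|B|$.

The biduality theorem says that a projective variety and its dual have the same conormal variety \cite[Chapter 1]{GKZ}. Hence distinct varieties have distinct duals. If a dual is a hypersurface, then the conormal variety maps to it birationally. This map is immersive at a general point, which means that $Q$ is non-degenerate. Lemma \ref{singular} and \eqref{hessian} complete the proof.
\end{proof}

Let $\Gamma$ be the image of $\pi_1(\P\setminus\D)$ in $\prod_k\GL(V_k)$, where the product is over the range $0\leq m\leq g-1$. A \emph{meridian} of $\D_j$ is a loop that travels to a general point of a hypersurface component of $\D_j$, circles it once, and returns along the same path. The meridians generate $\Gamma$. Let $N_k\subset\Gamma$ be the normal subgroup generated by the meridians of $\D_k$. By Lemma \ref{singular},
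\begin{equation}\label{triangular}
N_k\text{ acts trivially on }V_j\text{ for }j<k.
\end{equation}
By Lemma \ref{discriminant}, a meridian of $\D_k$ acts on $V_k$ as a single twist $T_\delta$. We reserve the name \emph{vanishing cycle} for these classes $\delta$ and their unit multiples.

Call $(C,B,\ell)$ \emph{regular} if $C$ is smooth and $\ell\notin\D$. A path of regular triples identifies the groups $H$ at its ends. It also induces semi-linear isometries between the spaces $V_k$, each defined up to a unit.

\begin{lemma}\label{independence}
Transport along a path of regular triples preserves the set of elements given by meridians of each $\D_j$. It therefore preserves $\Gamma$, the subgroups $N_k$, and the vanishing cycles.
\end{lemma}

\begin{proof}
By Lemma \ref{discriminant}, the degree of the reduced hypersurface part of $\D_j$ is the top self-intersection of $\O_\P(1)$ on $Z_j$. This does not depend on $(C,B)$. A general line for one pair $(C,B)$ therefore deforms to a line transverse to $\D$ for every nearby pair, with the same number of intersection points. The punctured lines form a locally trivial family. By Zariski's theorem their meridians generate $\pi_1(\P\setminus\D)$, and every meridian is conjugate to one of them.
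\end{proof}

\subsection{The necessary conditions}

When $m=0$, the space $\N^d_C$ consists of $2^g$ points. We refine \cite[Theorem 1.4(2)]{W2} by computing the monodromy on its $H$-cover.

\begin{prop}\label{bottom}
If $g=2d+1$, the monodromy group of the $H$-cover of $\N^d_C$ is
\[
\{(h_i)\in H^{2^g}:\textstyle\prod_ih_i=1\}\rtimes S_{2^g}.
\]
Consequently the possible $F_d$ are exactly those in condition (4) of Theorem \ref{main}.
\end{prop}

\begin{proof}
The variety $\{(G,\ell):\ell\in\la G\ra\}$ is a projective bundle over $C^{(k)}$. The fundamental group of any non-empty Zariski open subset of it maps onto $H$, so the monodromy is transitive on the $H$-cover.

The $\D_j$ with $j<k$ have dimension at most $2k-3=\dim\P-2$. So the group is generated by meridians of $\D_k$, which act as reflections by \eqref{PL}. A reflection that permutes a free $H$-set exchanges two orbits and fixes the others pointwise.

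Join two orbits by an edge if a generator exchanges them, and choose orbit representatives along a spanning tree. The group then contains $S_{2^g}$. Each generator is a transposition times an element with entries $h,h^{-1},1,\dots,1$. By transitivity these elements $h$ generate $H$, which gives the stated group. The trace of an element is the sum of the $h_i$ over the fixed points of its permutation. These $h_i$ are unconstrained unless the permutation is trivial.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
The map $\iota(D_1,D_2)=(D_2,D_1)$ identifies $Y_k(\ell)$ with $Y_{n-k}(\ell)$ and inverts $H$. With Lemma \ref{trace}, this gives (2). Condition (1) follows because $\N^d_C$ is empty when $m<0$, and (4) is Proposition \ref{bottom}.

For (3), let $k=n/2$ and choose the monodromy of $Y_k$ to commute with $\iota$. The chains of the pair $(Y_k,Y_k^\iota)$ are free over $\Z[\iota]$, so the ordinary Lefschetz numbers on $Y_k$ and $Y_k^\iota$ agree modulo $2$. The fixed locus $X_k^\iota$ is a union of $2^{2g}$ projective spaces, and $Y_k$ meets each of them in a smooth quadric. A diffeomorphism of a smooth quadric has even Lefschetz number, because its rational homology has even dimension and, the hyperplane class being preserved here, all the eigenvalues are $\pm1$. So the sum of the coefficients of $F_{g-1}$ is even. By (2), the constant term is even too.
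\end{proof}

\section{Degenerations of the curve}\label{degenerations}

By Lemma \ref{independence}, we may study $\Gamma$ on curves close to a reducible one. There $X_k$ is locally a product, and the equation of $Y_k$ is a sum of functions of separate variables.

\subsection{Nodal curves}\label{nodal}

A \emph{datum} is a triple $(C,B,\ell)$, where $C$ is a nodal curve whose dual graph is a tree, $H^1(B)=0$, and $\ell\in H^0(B)^*$. Define $X_k$ and $Y_k$ as before, using only sections of $B$ that do not vanish at the nodes. The Jacobian of $C$ is the product of those of its components, so the $H$-covers are still defined.

A datum has a smooth deformation space, in which the regular triples form the complement of a proper analytic subset. The spaces $X_k$ form a flat family, since they are finite and flat over open subsets of $|B|$. A compact cycle in the cover of the smooth part of $Y_k$ therefore defines a class in $V_k$ for all nearby regular triples.

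A path of data along which such cycles vary continuously can be pushed into the regular locus. By Lemma \ref{independence}, such a path preserves intersection numbers, vanishing cycles, and equivalence under $N_k$. We refer to this as \emph{transport}.

Formula \eqref{hessian} remains valid for a datum when $H^1(B(-G))=0$. Suppose that $Y_k$ has a node at such a point $(G,G+D)$, with $G+D$ reduced. Its equation is even in each $u_i$, so under deformation the critical point stays on $\{u=0\}$. The node thus deforms to a general point of $Z_k$ over a smooth curve. Its vanishing sphere is therefore a vanishing cycle.

\subsection{Blocks and their sums}

A \emph{block} is a datum of any genus and degree, together with an integer $k$ and a smooth point $o$ that is not a base point of $B$. It defines the function $q=\ell/\ev_o$ on the part of $X_k$ where $o\notin D_1+D_2$.

To form the \emph{sum} of several blocks, attach their marked points to distinct points of a line $\P^1$ carrying the trivial bundle, and mark one more point of this line. A section with value $1$ on the line is a tuple of sections with value $1$ at the marked points. So the space $X_k$ of the sum contains the product of the domains of the functions $q_i$ as an open subset, and its function there is $\sum q_i$. Two blocks can also be glued directly, with the same effect. Changing $\ell$ lets us scale each $q_i$ and add constants.

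\begin{defn}
A \emph{critical block} of type $(g',k',e')$ is a block of genus $g'$ with $B=\O(2G+D)$ and $\ell\in\la G\ra$. We require that $\deg G=k'$ and $\deg D=e'$, that $G+D+o$ is reduced, and that $H^1(B(-G))=0$. It is a \emph{Morse block} if the critical point $z=(G,G+D)\in X_{k'}$ of $q$ is non-degenerate.
\end{defn}

There are three elementary Morse blocks:
\begin{itemize}
\item An elliptic curve with $B=\O(2p)$ and $\ell=\ev_p$ has type $(1,1,0)$, and $q=u^2$ locally.
\item An elliptic curve with $B$ of degree one has type $(1,0,1)$, and $X_0$ is a point.
\item A line with $B=\O(2p)$ and $\ell=\ev_p$ has type $(0,1,0)$, and $q=uv$ locally.
\end{itemize}
Types add under sums. So Morse blocks of type $(g',k',e')$ exist whenever $0\leq e'\leq g'$ and $k'\geq g'-e'$.

The critical blocks of a given type form an irreducible family, in which those with a smooth curve are dense. These are Zariski open in a fibration with connected fibres over the moduli of curves. Hence the Morse blocks of a given type form a connected family. For $g'\geq2$, every element of $\Sp(2g',\Z)$ is the monodromy of a loop in this family.

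\subsection{The Thom--Sebastiani formula}

We will add functions of two kinds. The first kind are proper, simply branched functions on curves. The second are small deformations of an isolated critical point, restricted to a Milnor tube. Functions of the first kind are always scaled so that their critical values are small compared with the tubes.

Let $L(q)$ be the middle homology of the $H$-cover of the domain, relative to a reference fibre lying to the right of all the critical values. For generic Morse $q$, it has a basis of thimbles over horizontal rays. The Seifert pairing $S(x,y)\in\Lambda$ is the equivariant intersection number of $x$ and $y$, after the boundary of $y$ has been moved to a neighbouring fibre. Its sign is chosen so that $S(x,x)=1$ for a thimble. We use the same letter for a class in $L(q)$ and for its boundary. The following properties are standard:
\begin{enumerate}
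\item[(S1)] If the reference fibre is part of $Y_k$, then $\la x,y\ra=S(x,y)+\e\ol{S(y,x)}$.
\item[(S2)] Suppose $x$ and $y$ are horizontal thimbles whose critical values have different imaginary parts. Then one of $S(x,y)$ and $S(y,x)$ vanishes, according to which imaginary part is larger.
\item[(S3)] $L(q_1+q_2)=L(q_1)\otimes_\Z L(q_2)$. The Seifert pairing is the product of those of the factors, and the horizontal thimbles are the products of horizontal thimbles.
\end{enumerate}
Property (S3) is Gabrielov's form of the Thom--Sebastiani theorem \cite{Gabrielov}. It holds in our setting for the usual reason. Horizontal thimbles are the ascending manifolds of $\operatorname{Re}q$, and $S$ is the pairing between homology relative to $\operatorname{Re}q\gg0$ and to $\operatorname{Re}q\ll0$. Both descriptions are compatible with products and with covers.

\subsection{Arcs on a genus 2 curve}\label{arcs}

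Let $\phi$ be a simply branched function on a genus two curve $C_1$, with three simple poles $P_1,P_2,P_3$. It is the function of a block with $B=\O(P_1+P_2+P_3)$, $k=1$ and $o=P_1$. By the Riemann existence theorem, we can choose $\phi$ so that its eight horizontal rays have the transpositions
\begin{equation}\label{tuple}
(12),\ (12),\ (12),\ (12),\ (12),\ (12),\ (23),\ (23),
\end{equation}
where sheet $i$ contains $P_i$. We take the last two branch points close together, and call the thimbles $\alpha_1,\dots,\alpha_8$.

The preimage $\Sigma$ of a large disc has three boundary circles, each containing one point of the reference fibre. An \emph{arc} will mean an embedded arc in $\Sigma$ joining two of these points. Once oriented and lifted, arcs and boundary circles define classes in $L(\phi)$. Let $r_a$ be the boundary circle that the arc $a$ does not meet. Two arcs are \emph{adjacent} if their intersection is a single common endpoint.

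Here $S$ is computed by pushing endpoints along the boundary, which gives the following rules:
\begin{itemize}
\item $S(a,a)=1$ and $S(a,r_a)=S(r_a,a)=0$. Also, $S$ vanishes on pairs of boundary circles.
\item If $a$ ends on the circle $s$, then $S(a,s)=1=-S(s,a)$ for a suitable orientation and lift of $s$. Twisting about $s$ shows that $a\pm s$ are classes of arcs.
\item If $a$ and $b$ are adjacent, then one of $S(a,b)$ and $S(b,a)$ is a unit and the other is zero. We write $a\to b$ when $S(b,a)=0$. The order depends on the side of $a$ on which $b$ leaves their common endpoint.
\end{itemize}

\begin{lemma}\label{allarcs}
Every arc becomes a horizontal thimble after $(C_1,\phi)$ is moved along a suitable path.
\end{lemma}

\begin{proof}
The family of tuples $(C_1,\phi,P_1,P_2,P_3)$ maps dominantly, with connected fibres, to the moduli of three-pointed genus two curves. So it is connected, and its monodromy maps onto the pure mapping class group.

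In \eqref{tuple}, the segment between the last two branch points lifts to a circle isotopic to the third boundary circle. Exchanging these two points induces the Dehn twist about it. By relabelling the poles, we obtain the other boundary twists too. So every mapping class of $\Sigma$ relative to its boundary occurs. These act transitively on the arcs with given endpoints. By relabelling again, each pair of endpoints is joined by a thimble of some $\phi$.
\end{proof}

\section{Monodromy around the wobbly divisor}\label{monodromy}

Throughout this section, $g\geq4$ and $1\leq m\leq g-3$. We put $e=n-2k$, so that $2\leq e\leq g-2$. We construct unipotent elements of $N_k$ from a pair of classes in $V_k$, and show that this pair has the same orbit under $N_k$ as under $\Gamma$.

\subsection{Frames and Eichler transformations}

\begin{defn}
A \emph{frame} is a pair $(f,w)$ of classes in $V_k$ with $\la f,f\ra=\la f,w\ra=0$, where each entry is taken up to a unit. We write $(f,w)\sim(f',w')$ if an element of $N_k$ takes one frame to the other.
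\end{defn}

If $w$ and $w+f$ are vanishing cycles, then $N_k$ contains an element acting on $V_k$ as the Eichler transformation $U(f,w)=T_{w+f}T_w^{-1}$. By \eqref{PL},
\begin{equation}\label{eichler}
U(f,w)x=x-\la x,f\ra(w+f)+\e\la x,w\ra f.
\end{equation}

\begin{lemma}\label{link}
Let $\delta$ and $\delta'$ be vanishing cycles orthogonal to $f$, with $\la\delta,\delta'\ra=\pm1$. Then there are elements of $N_k$ that fix $f$ and take $\delta$ to each of $\delta'$ and $-\delta'$.
\end{lemma}

\begin{proof}
The two twists fix $f$. They act on $\Z\delta+\Z\delta'$ as the Weyl group of type $A_2$ if $\e=1$, and as $\SL(2,\Z)$ if $\e=-1$.
\end{proof}

Glue the block $\phi$ to a Morse block $C''$ of type $(g-2,k-1,e-1)$, with thimble $\beta$. Every arc $a$ then gives a frame
\[
[a,\beta]=(r_a\otimes\beta,\ a\otimes\beta).
\]
We call $[\alpha_1,\beta]$ the \emph{standard frame}. By transport, statements about these frames can be checked for any one Morse block.

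A convenient choice is the sum of a second genus two block $(C_2,\psi)$ and a Morse block $q$ of type $(g-4,k-2,e-2)$. At any ramification point of $\psi$, this is a Morse block of the required type. We omit the thimble of $q$ from the notation. By Lemma \ref{allarcs}, (S3) and Section \ref{nodal}, the class $a\otimes\beta$ is a vanishing cycle for \emph{all} arcs $a$ on $C_1$ and $\beta$ on $C_2$.

In this model, take arcs $a\to b$ on $C_1$ and $\beta_1\to\beta_2$ on $C_2$, and put $r=r_a$ and $s=r_b$. Choose orientations and lifts with
\[
S(a,b)=S(\beta_1,\beta_2)=-1,\qquad S(b,r)=S(a,s)=1.
\]
Write $x_i=x\otimes\beta_i$. By (S1) and (S3), the $r_i$ are orthogonal to all the $a_j$, $r_j$ and $s_j$. Likewise the $s_i$ are orthogonal to all the $b_j$ and $s_j$. We also have
\begin{equation}\label{table}
\begin{gathered}
\la a_1,a_2\ra=\la b_1,b_2\ra=\la a_1,b_1\ra=-1,\qquad\la a_1,b_2\ra=1,\qquad\la a_2,b_1\ra=0,\\
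\la b_1,r_1\ra=1-\e,\qquad\la b_1,r_2\ra=-1,\qquad\la b_2,r_1\ra=\la a_2,s_1\ra=\e.
\end{gathered}
\end{equation}
We will twice use the vanishing cycle
\begin{equation}\label{wzero}
w_0=T_{b_2}^2b_1=b_1+(1-\e)b_2,\qquad\la w_0,r_1\ra=0,\qquad\la a_1,w_0\ra=-\e.
\end{equation}

\begin{prop}\label{roots}
If $(f,w)=[a,\beta]$, then $hw+f$ is a vanishing cycle for every $h\in\pm H$.
\end{prop}

\begin{proof}
Work in the model with $\beta=\beta_1$, so that $(f,w)=(r_1,a_1)$. Since $b-r$ is an arc, $b_1-r_1$ is a vanishing cycle. The class $w_0-r_1$ equals $b_1-r_1$ if $\e=1$, and equals $T_{b_2}(b_1-r_1)$ if $\e=-1$. It is therefore a vanishing cycle. By \eqref{wzero} and Lemma \ref{link}, so are $\pm w+f$.

Keep $a$ and its lift fixed. We can change $b$ by sliding the circle $r$ around loops in the complement of $a$, and such loops generate $H_1(C_1)$. So the argument applies to every lift of $r$. Thus $\pm w+h_1f$ is a vanishing cycle for every $h_1\in H_1(C_1)$.

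Next, choose a third arc $\beta_3$ so that $\beta_1,\beta_2,\beta_3$ form an embedded triangle with a primitive homology class $h_2\in H_1(C_2)$. Lift its sides consecutively. In the sequence
\[
a\otimes\beta_1,\quad a\otimes\beta_2,\quad a\otimes\beta_3,\quad h_2\,a\otimes\beta_1,
\]
all the terms are orthogonal to $f$, and successive terms have intersection number $\pm1$. By Lemma \ref{link}, an element of $N_k$ fixes $f$ and multiplies $w$ by $h_2$. So $\pm h_2^jw+h_1f$ is a vanishing cycle for every $j\in\Z$.

Finally, transport around a loop of Morse blocks. This multiplies $f$ and $w$ by a common unit, fixes $H_1(C_1)$, and acts on $H_1(C'')$ by any chosen symplectic matrix. Every element of $H_1(C'')$ is in the orbit of some $h_2^j$. Since $H=H_1(C_1)\times H_1(C'')$, the result follows.
\end{proof}

\begin{prop}\label{position}
The frames $[a,\beta]$ have the following properties:
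\begin{enumerate}
\item If $a$ and $b$ are adjacent, then $[a,\beta]\sim[b,\beta]$.
\item If $(f,w)=[a,\beta]$, then there is a frame $(f',w')\sim(f,w)$ such that $\la f',f\ra=\la f',w\ra=0$ and $\la w',f\ra$ is a unit.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{shift}
[a,\beta_2]\sim[b,\beta_1]\qquad\text{whenever }a\to b\text{ and }\beta_1\to\beta_2.
\end{equation}
Put $(y,v)=(-r_2,a_2)$ and $(y',v')=(\e s_1,b_1)$. By \eqref{table}, $\la y,y'\ra=\la v,v'\ra=0$ and $\la v,y'\ra=\la v',y\ra=1$. Both $U=U(y,v)$ and $U'=U(y',v')$ come from $N_k$, by Proposition \ref{roots}. Formula \eqref{eichler} gives
\begin{gather*}
Uy=y,\qquad Uy'=y'+y,\qquad Uv=v+(1+\e)y,\qquad Uv'=v'-v-y,\\
U'^{-1}y=y-y',\qquad U'^{-1}v=v+v'-\e y'.
\end{gather*}
So $UU'^{-1}$ takes $(y,v)$ to $(-y',v'-\e y')$, which is the frame $(s_1,b_1-s_1)$. The vanishing cycles $b_1-s_1$, $b_2$, $b_1$ are orthogonal to $s_1$, and successive ones have intersection number $\pm1$. Lemma \ref{link} now gives \eqref{shift}.

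For part 1, note that the complement of $a\cup b$ is connected. So we can join the free endpoints of $a$ and $b$ by an arc $c$ with $a\to c$ and $b\to c$. Choose $\beta'\to\beta$. Then \eqref{shift} gives $[a,\beta]\sim[c,\beta']\sim[b,\beta]$.

For part 2, let $\beta=\beta_1$. By Lemma \ref{link}, $(r_1,a_2)\sim[a,\beta]$. By \eqref{wzero} and part 1, $(s_1,w_0)\sim[b,\beta]\sim[a,\beta]$. These two frames satisfy $\la r_1,s_1\ra=\la r_1,w_0\ra=0$ and $\la a_2,s_1\ra=\e$. Choose an element of $N_k$ taking $(s_1,w_0)$ to $(f,w)$, and let $(f',w')$ be its value on $(r_1,a_2)$.
\end{proof}

\subsection{A pencil with isolated singularities}

To compare the orbits of $N_k$ and $\Gamma$, we need a line in $\P$ along which the standard frame can be followed. Consider a critical block of type $(g-2,k-1,e-1)$ and a point $p$ of $G$. For $\ell_0\in\la G-p\ra$ and $c\in\C$, let $q_c$ be the function defined by $\ell_0+c\ev_p$. Near $z=(G,G+D)$ we have
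\begin{equation}\label{pencil}
q_c=q_0+c\,uv,
\end{equation}
where $u$ and $v$ are local equations for the conditions $p\in D_1$ and $p\in D_2$. Let $\Delta(c)$ be the Hessian determinant of $q_c$ at $z$. It has degree at most two. Its degree is two exactly when $du,dv$ are independent and $q_0$ is non-degenerate on $\{u=v=0\}$.

\begin{lemma}\label{isolated}
Let $m\geq2$. For a general choice of the block, of $p$ and of $\ell_0$, the polynomial $\Delta$ has degree two, and $z$ is an isolated critical point of $q_c$ for every $c\in\C$.
\end{lemma}

\begin{proof}
By \eqref{hessian}, $\Delta(0)=0$. It therefore suffices to establish two open conditions:
\begin{enumerate}
\item[(i)] The point $z$ is an isolated critical point of $q_0$.
\item[(ii)] The polynomial $\Delta$ has degree two and a non-zero root, at which $z$ is isolated.
\end{enumerate}
The family of choices is irreducible, so one example of each is enough. Adding a Morse block affects neither condition. In both examples, $G=p+p'$ consists of two general points on a genus two curve.

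For (i), take $B=\O(2G)$ and $\ell_0=\ev_{p'}$. No other point of the curve has the same image as $p'$ under $|B|$. By Lemma \ref{singular}, a singular point of $Y_2(\ell_0)$ therefore has $D_1=D_2$ or $\gcd(D_1,D_2)=p'$. There are finitely many points of the first kind, since $B\not\simeq K^2$. For the second kind, $D_1+D_2=2G$ because $h^0(2p)=1$. So $z$ is isolated. Now add a Morse block of type $(g-4,k-3,e-1)$, which exists because $m\geq2$.

For (ii), take $B=\O(2G+y)$ with $y$ general, and again $\ell_0=\ev_{p'}$. Then $X_2$ has dimension three. The locus $\{u=v=0\}$ is the smooth curve $X_1$ of the pencil $|2p'+y|$, and $q_0$ has simple ramification there. The same holds with $p$ and $p'$ exchanged. So the Hessian determinant of $c\ev_p+c'\ev_{p'}$ is $cc'(\kappa c+\kappa'c')$, with $\kappa\kappa'\neq0$.

The bundle $B$ embeds the curve as a quintic in $\P^3$, which meets the line $pp'$ only at $p$ and $p'$. Projection from any other point $\ell$ of this line is birational, because $5$ is prime. So $\ell$ lies on finitely many secant or tangent lines, and $Y_2(\ell)$ has finitely many singular points. Now add a Morse block of type $(g-4,k-3,e-2)$.
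\end{proof}

\subsection{Transitivity on frames}

\begin{prop}\label{transitive}
Let $m\geq2$, and let $(f,w)$ be the standard frame. Then $\Upsilon(f,w)\sim(f,w)$ for every $\Upsilon\in\Gamma$.
\end{prop}

\begin{proof}
Since $N_k$ is normal, the elements that preserve the equivalence class of $(f,w)$ form a subgroup $\Gamma^*$. It contains $N_k$, and also every element that fixes some frame equivalent to $(f,w)$. We show that it contains a set of generators of $\Gamma$.

\smallskip\noindent\emph{Step 1: lines through a point of the curve.}
For a smooth curve, the loops in a general line through $\ev_p$ generate $\Gamma$. To see this, project $\P\setminus\D$ from the point $\ev_p\in\D$. The fibres are open subsets of lines. They are non-empty outside codimension two, unless a hypersurface component of $\D$ is a cone with vertex $\ev_p$. By biduality, that would force all the divisors $2G+D$ in one component to contain $p$, which is false.

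Now apply Nori's lemma \cite[Lemma 1.5(C)]{Nori}. It concerns a dominant map of smooth varieties whose fibres, outside codimension two, are irreducible and contain a point at which the map is smooth. It states that $\pi_1(\text{general fibre})\to\pi_1(\text{source})\to\pi_1(\text{target})$ is exact. Our target is a projective space, so the claim follows.

\smallskip\noindent\emph{Step 2: away from the roots of $\Delta$.}
Glue $\phi$ to the block of Lemma \ref{isolated}, and consider the hypersurfaces
\begin{equation}\label{family}
\eta\phi+q_c=\tau.
\end{equation}
Let $t$ be the reference value of $\phi$. Fixing $\tau=\eta t$ and varying $c$ gives a line through $\ev_p$.

We make our choices in the following order. First choose a Milnor tube at $z$ for each of the two roots of $\Delta$. Then choose small discs around the roots, and then take $\eta>0$ small. Last, deform the line slightly to a general line through $\ev_p$ over a smooth curve.

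Let $R\subset\P^1$ be the complement of the two open discs. On $R$, substitute $u=u'/c$ in \eqref{pencil}. Since $\Delta$ has degree two, this makes $q_c$ a family of Morse germs over the whole compact set $R$, including $c=\infty$. So for small $\eta$, the cycles $x\otimes\beta$ vary continuously over $R$, up to the sign of $\beta$.

After deforming the curve, $\ev_p$ is still a product $uv$. The same substitution then gives a uniformly small perturbation of this family over $R$. Hence every loop in $R\setminus\D$ fixes the standard frame. It remains to treat the loops in one of the two discs.

\smallskip\noindent\emph{Step 3: near a root.}
Let $Y'$ be the part of \eqref{family} lying over the Milnor tube. It is a triple cover of the tube, branched along eight fibres of $q_c$, and it carries all the frames $[a,\beta]$. Let $c$ range over its disc, and let $\tau$ range over a disc containing all the critical values in its interior. The family $Y'$ is locally trivial outside a curve that is finite over the $c$-disc, and this persists after the deformation.

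By the Zariski--van Kampen theorem, the monodromy of $Y'$ is generated by loops in the $\tau$-disc over one general value of $c$. So it suffices to treat loops that follow a horizontal ray and then stay near a single critical value $\eta\phi_i+\nu$. Here $\phi_i$ is the critical value of the thimble $\alpha_i$, and $\nu$ is a critical value of $q_c$. We may assume that distinct critical values have distinct imaginary parts.

Suppose that $\nu=0$. By Lemma \ref{discriminant} applied to $C''$, the only critical point of $q_c$ with this value is $z$. The loop then acts on the classes from $Y'$ as a power of the twist in the vanishing cycle $\alpha_i\otimes\beta$. So it lies in $\Gamma^*$.

Suppose that $\nu\neq0$. The loop fixes every class from $Y'$ that is orthogonal to all the $\alpha_i\otimes\beta'$, where $\beta'$ runs over the thimbles at $\nu$ of a Morsification of $q_c$. By (S2), either $S(\beta,\beta')=0$ for all these $\beta'$, or $S(\beta',\beta)=0$ for all of them. Let $s$ be the first boundary circle if $i\leq6$, and the third if $i\geq7$. Then
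\[
S(\alpha_i,\alpha_i-s)=0=S(\alpha_i+s,\alpha_i).
\]
So for one of the two arcs $a=\alpha_i\pm s$, the class $a\otimes\beta$ is orthogonal to every $\alpha_i\otimes\beta'$. The same is true of $r_a\otimes\beta$, and hence the loop fixes $[a,\beta]$.

The arc $a$ is adjacent to $\alpha_7$ if $i\leq6$, and to $\alpha_1$ if $i\geq7$. Also, $\alpha_1$ and $\alpha_7$ are adjacent. So $[a,\beta]\sim(f,w)$ by Proposition \ref{position}, and the loop lies in $\Gamma^*$.
\end{proof}

\section{Prescribing the fixed point counts}\label{counts}

We now use the Eichler transformations to adjust the traces in increasing order of degree. The degrees $g-2$ and $g-1$ have to be treated together.

\subsection{The degrees below $g-1$}

\begin{lemma}\label{additive}
Let $P\subset V_k$ be an isotropic subspace, and suppose that $\Upsilon P\subset P^\perp$. Consider the group of automorphisms $U$ that preserve the flag $P\subset P^\perp\subset V_k$ and act trivially on its graded pieces. On this group, the map $U\mapsto\tr(U\Upsilon)-\tr(\Upsilon)$ is a homomorphism.
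\end{lemma}

\begin{proof}
The failure of additivity is the trace of $(U-1)(U'-1)\Upsilon$. The operator $(U-1)(U'-1)$ has image in $P$ and vanishes on $P^\perp$. Its product with $\Upsilon$ therefore has square zero.
\end{proof}

\begin{prop}\label{onestep}
Let $1\leq m\leq g-3$ and $\Upsilon_0\in\Gamma$, with $\Upsilon_0=1$ if $m=1$. Then every element of $\Lambda$ is the trace on $V_k$ of an element of $N_k\Upsilon_0$.
\end{prop}

\begin{proof}
Let $(f,w)$ be the standard frame, and let $(f',w')$ be as in Proposition \ref{position}. There is $\Upsilon\in N_k\Upsilon_0$ taking $(f,w)$ to $(f',w')$; for $m\geq2$ this uses Proposition \ref{transitive}. By Proposition \ref{roots}, each $U(f,hw)$ with $h\in H$ comes from $N_k$. Formula \eqref{eichler} gives
\begin{equation}\label{change}
\tr(U(f,hw)\Upsilon)-\tr(\Upsilon)=-h\la\Upsilon w,f\ra-\la\Upsilon f,f\ra+\e\ol h\la\Upsilon f,w\ra.
\end{equation}
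The last two terms vanish, and $\la\Upsilon w,f\ra$ is a unit. So these changes generate the additive group $\Lambda$. Since $\tr(\Upsilon)\in\Lambda$, Lemma \ref{additive} with $P=\KK f$ completes the proof.
\end{proof}

\subsection{The middle degree}

Now let $m=g-3$, so that $e=2$ and $k+1=n/2$. Every cycle used in Section \ref{monodromy} lies in the product $X_1(C_1)\times X_{k-1}(C'')\subset X_k$. We can exchange $D_1$ and $D_2$ on $C''$ alone, or on $C_1$ alone. This identifies the product with two disjoint open subsets of $X_{k+1}$, and preserves the equation of the hypersurface.

So each class $x$ considered there has two \emph{companions} $x^+,x^-\in V_{k+1}$. Let $\theta$ be the automorphism of $\Lambda$ that inverts $H_1(C'')$ and fixes $H_1(C_1)$. Then
\[
\la x^+,y^+\ra=\theta\la x,y\ra,\qquad\la x^-,y^-\ra=\ol{\theta\la x,y\ra},\qquad\la x^+,y^-\ra=0.
\]
The companions of a node $(G,G+y_1+y_2)$ are the nodes $(G+y_1,G+y_2)$ and $(G+y_2,G+y_1)$. By Lemma \ref{discriminant}, the corresponding meridian acts on $V_k$ as $T_\delta$ and on $V_{k+1}$ as $T_{\delta^+}T_{\delta^-}$.

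Every word in twists and every path of data used in Section \ref{monodromy} therefore acts on the companions just as it does on the original classes. In Step 3 of Proposition \ref{transitive}, one takes $Y'$ to be the union of its three copies. So Propositions \ref{roots}, \ref{position} and \ref{transitive} hold simultaneously for the three pairs $(f,w)$, $(f^+,w^+)$ and $(f^-,w^-)$, with each of the six entries taken up to a unit.

In particular, for each $h\in H$ there is an element $U_h\in N_k$ that acts as
\begin{equation}\label{joint}
U(f,hw)\ \text{ on }V_k,\qquad U(f^+,\theta(h)w^+)\,U(f^-,\ol{\theta(h)}w^-)\ \text{ on }V_{k+1}.
\end{equation}
These elements change $F_{g-2}$ and $F_{g-1}$ at the same time. The next lemma lets us separate the two changes.

\begin{lemma}\label{swap}
Let $(f,w)$ be the standard frame. There is a loop of data whose transport, up to units, fixes $f,w,w^+,w^-$ and exchanges $f^+$ with $f^-$.
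\end{lemma}

\begin{proof}
Choose $C''$ as follows. An elliptic curve $C'$, with a line bundle of degree one, meets $C_1$ at one point. At another point $o'$ it meets a Morse block $q$ of type $(g-3,k-1,0)$. The bundle on $C'$ has a single section, so $C'$ can play the role of the line in a sum of blocks.

Smooth the node between $C_1$ and $C'$ in a general way. This gives a block of genus three, marked at $o'$, whose function $\xi$ is simply branched of degree four. Over a large disc, $\xi$ is a small deformation of $\phi$ together with a fourth, unbranched sheet. Since $P_3$ is not the node, sheet 3 remains unramified outside this disc.

So sheet 3 is involved only in the last two branch points of \eqref{tuple}. Let $I$ be the short segment joining them. The other branch points define a connected, simply branched triple cover with sheets $1,2,4$. Its monodromy group is the full symmetric group.

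The cycles $w$ and $w^\pm$ lie over the ray of $\alpha_1$, which is disjoint from $I$. The class $f$ is represented by the bundle of vanishing spheres of $q$ over the circle formed by sheets $2$ and $3$ above $I$. A point of the space $X_2$ of the genus three block is a pair of points in a fibre of $\xi$. The class $f^+$ lies over the circle formed by the pairs $\{2,4\}$ and $\{3,4\}$ above $I$. Likewise, $f^-$ lies over the circle formed by $\{1,2\}$ and $\{1,3\}$.

Now move $I$ around a loop that avoids the ray and has monodromy $(14)$ in the triple cover. The fourfold cover returns to itself, with its poles and its sheets over the ray unchanged. Above $I$, sheets $1$ and $4$ are exchanged. After a small perturbation, $\xi^*\O(1)$ is never the canonical bundle along this loop, so its $H^1$ vanishes. We obtain a loop of data with the required effect.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
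By conditions (1) and (2), it is enough to realise the $F_d$ with $0\leq m\leq g-1$. If $g$ is odd, begin with a loop realising the case $m=0$, by Proposition \ref{bottom}. If $g$ is even, begin with the constant loop. Apply Proposition \ref{onestep} to the degrees with $1\leq m<g-3$, in increasing order. By \eqref{triangular}, no step disturbs the earlier ones. This gives $\Upsilon_0\in\Gamma$ with the required $F_d$ for all $d<g-2$.

Let $k$ correspond to $d=g-2$. Choose $\Upsilon\in N_k\Upsilon_0$ taking the standard frame and its companions to the frames of Proposition \ref{position}(2). Then $\Upsilon f$ is orthogonal to $f$ and $w$, and both $\Upsilon f^\pm$ are orthogonal to all of $f^+,f^-,w^+,w^-$. The numbers $\la\Upsilon w,f\ra$ and $\la\Upsilon w^\pm,f^\pm\ra$ are units, while $\la\Upsilon w^\pm,f^\mp\ra=0$.

By \eqref{change} and Lemma \ref{additive}, multiplying $\Upsilon$ by $U_h$ changes its trace on $V_{k+1}$ by
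\[
c_+\theta(h)+c_-\ol{\theta(h)},
\]
for fixed units $c_\pm$. By condition (2), this is self-conjugate for every $h$, and so $c_-=\ol{c_+}$. These changes generate the group $\{\lambda+\ol\lambda:\lambda\in\Lambda\}$. This group consists of exactly the self-conjugate elements with even constant term.

Transport the $U_h$ around the loop of Lemma \ref{swap}, to obtain elements $U_h'\in N_k$. On $V_k$ they act as $U(f,h'w)$, where $h'$ runs through all of $H$ up to sign. On $V_{k+1}$ they act as $U(f^-,h_+w^+)U(f^+,h_-w^-)$, for some units $h_\pm$. By \eqref{change}, the resulting changes of trace generate $\Lambda$ on $V_k$, and they vanish on $V_{k+1}$.

Lemma \ref{additive} applies to the group generated by all the $U_h$ and $U'_h$, with $P=\KK f$ in $V_k$ and $P=\KK f^++\KK f^-$ in $V_{k+1}$. Both the trace of $\Upsilon$ on $V_{k+1}$ and the prescribed $F_{g-1}$ are self-conjugate with even constant term. So we can use the $U_h$ to obtain $F_{g-1}$, and then the $U'_h$ to obtain $F_{g-2}$. All these elements lie in $N_k$, so the lower degrees are unaffected. By Lemma \ref{independence}, the conclusion holds on every smooth curve of genus $g$.
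\end{proof}

\subsection{Curves of genus 2 and 3}

The construction of frames needs two blocks of genus two, which accounts for the hypothesis $g\geq4$. Elliptic blocks are enough to prove unboundedness.

\begin{proof}[Proof of Proposition \ref{lowgenus}]
Let $k=n/2$. Take the sum of two elliptic curves with pencils of degree two and a Morse block of type $(g-2,k-2,0)$. On the $i$-th elliptic curve, two horizontal thimbles form a simple closed curve with a primitive class $h_i$. For suitable lifts, their Seifert pairings are $1+h_i$ in one order and $0$ in the other. By (S3), we obtain vanishing cycles $\delta$ and $\delta'$ with
\[
\la\delta,\delta'\ra=c:=(1+h_1)(1+h_2).
\]
On their span, $\Upsilon=T_\delta T_{\delta'}$ has determinant $1$ and trace $\e(c\ol c-2)$. It acts trivially on the quotient by this span. As a function on the torus $|h_1|=|h_2|=1$, we therefore have
\[
\tr(\Upsilon^{2j})=\dim V_k-2+\lambda^{2j}+\lambda^{-2j},\qquad\lambda+\lambda^{-1}=|c|^2-2.
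\]
The larger of $|\lambda|$ and $|\lambda|^{-1}$ has a unique maximum, at $h_1=h_2=1$. There $\lambda+\lambda^{-1}=14$, so $\lambda$ is real nearby and the maximum exceeds $1$. Hence every Fourier coefficient of $\tr(\Upsilon^{2j})$ tends to infinity with $j$.

This proves the result when $\gamma$ is a power of $h_1$. By Lemma \ref{independence}, the set of possible $F_{g-1}$ is the same for every curve and is invariant under $\Sp(2g,\Z)$. Every $\gamma\in H$ is in the orbit of a power of $h_1$.
\end{proof}

\end{document}
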